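\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Dynamical scaling and the onset of intermittency in a nonlinear shell model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study how intermittency sets in when energy is carried towards faster scales. For a nonlinear, energy conserving stochastic shell model with shell ratio $\Lambda$ and turnover rates $k_n^x|u_n|$, we prove that the statistics is Gaussian for $x\le1/3$ and anomalous for every $x>1/3$. As $x$ decreases to $1/3$, the exponents of all orders are $\zeta_p=p/3-\mu p(p-3)/18+o(\mu)$, with $\mu=(15/4\pi)(x-1/3)^2\ln\Lambda$. The estimates are uniform in the number of shells and use neither a closure nor weak noise.
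\end{abstract}
\maketitle

The direct energy cascade of three-dimensional turbulence is intermittent, whereas the inverse cascade of two-dimensional turbulence is nearly Gaussian \cite{fri95,bof00}. For the exponents of the structure functions, Kolmogorov and Obukhov \cite{k62} proposed
\be
\zeta_p=\frac p3-\frac{\mu}{18}\,p(p-3),
\label{k62}
\ee
with a coefficient $\mu$ that their theory leaves free. A dynamical origin of the anomaly has been sought in the ordering of the eddy turnover times \cite{dit96}. Benzi, Biferale and Sbragaglia \cite{bbs} isolated this effect by modifying the Sabra model \cite{lvo98} so that the turnover rate is $k_n^x|u_n|$ at fixed mean flux. In their simulations intermittency disappears as $x$ is lowered from the Navier--Stokes value $1$. They conjectured that it requires a flux towards faster scales, and a multifractal estimate placed a gradual transition near $x=0.40$--$0.42$. A related family of triad chains is studied in \cite{fib}.

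Anomalous exponents are best understood for passive scalars \cite{rev}. For that linear problem, Armstrong and Zahedi \cite{az} recently proved a lognormal law with a computed coefficient, in a flow with small Hurst exponent. For nonlinear cascades, there is a solvable model designed so that its multipliers decouple \cite{mai21}, and there are formal expansions in the strength of a noise \cite{egg94,mai26a,mai26b}. Mailybaev \cite{mai26b} finds in this way that the anomaly jumps at a reversal of the flux, and points to the transition of \cite{bbs} as a further problem. Zirilli {\em et al.} \cite{zir} study a jump model with an exact flux law, and measure its exponents numerically.

Our aim is to locate the transition exactly and to determine the exponents near it, with proofs. We do so in a model that has the scaling symmetry, the conserved energy and the flux law of \cite{bbs}, with random transfers in place of the deterministic triads. It is nonlinear, it couples only nearest neighbours, and each shell is a single mode with fluctuations of order one. We know of no earlier proof of matching upper and lower bounds on the anomalous exponents of a cascade of this kind, other than in models built to be solvable.

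Let $k_n=\Lambda^n$ with $\Lambda>1$, let $u_n$ be complex, $1\le n\le N$, and put
\be
E_n=k_n^{1-x}|u_n|^2,\qquad \lambda=e^{\delta},\qquad \delta=\tfrac32\left(x-\tfrac13\right)\ln\Lambda .
\ee
The sum of the $E_n$ is the generalized energy of \cite{bbs}, and the turnover rate is $k_n^x|u_n|=\lambda^n\sqrt{E_n}$. Across the bond $(n,n+1)$, each of the two shells gives the other a parcel of energy $e$ at the rate
\be
\lambda^n\,\frac{de}{2\sqrt e},\qquad 0<e<E_{\rm donor},
\label{rate}
\ee
and the two phases are then redrawn uniformly. This is the stick process of \cite{stick}, with geometric bond rates. It is invariant under $k\to k/b$, $u\to b^hu$, ${\rm time}\to b^{x-h}\,{\rm time}$, for every $h$.

A {\em thermostat} at temperature $T$ absorbs what it receives, and donates as a shell of energy $T\xi$, with a fresh unit exponential $\xi$ at each attempt. Shell $0$ is a thermostat at temperature $1$, and shell $N+1$ is a sink. We write $\av\cdot$ for the stationary state reached from rest, and $c=\Gamma(5/2)$. The mean flux through a bond is $\lambda^n\av{E_n^{3/2}-E_{n+1}^{3/2}}/3$. It does not depend on $n$, so
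\be
\av{E_n^{3/2}}=c\,\sum_{j=n}^N\lambda^{-j}\Big/\sum_{j=0}^N\lambda^{-j}.
\label{flux}
\ee
For $x>1/3$ and $N\to\infty$ this reads $\av{|u_n|^3}=c/k_n$. Changing the temperature of shell $0$ only rescales $u$ and time. Hence the flux can be given any value without changing $G_p(k_n)=\av{|u_n|^p}/\av{|u_n|^2}^{p/2}$.

\st{Theorem 1} {\em (a) If $x\le1/3$, any fixed set of the variables $k_n^{(1-x)/2}u_n$ converges as $N\to\infty$, with all moments, to independent standard complex Gaussians. (b) If $x>1/3$ and $p\ge3$, then $G_p(k_n)\ge[\lambda^{p/3}/(p+p\lambda)]^n$. For large $p$ this diverges as a power of $k_n$.}

\st{Theorem 2} {\em Fix $\Lambda$ and $p>0$, and take the limit $N\to\infty$. As $x\downarrow1/3$, uniformly in $n\ge\delta^{-3/2}$,
\be
\ln\frac{\av{|u_n|^p}}{\Gamma(1+p/2)}=-\Big[\frac p3-\frac\mu{18}\,p(p-3)+O(\mu\,\delta^{1/13})\Big]\ln k_n+o(1),
\qquad
\mu=\frac{15\ln\Lambda}{4\pi}\Big(x-\frac13\Big)^2 .
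\label{main}
\ee}

Letting $n\to\infty$ at fixed $x$, we see that both the upper and the lower limit of $-\ln\av{|u_n|^p}/\ln k_n$ are given by (\ref{k62}), up to $o(\mu)$. If instead $\mu\ln k_n\to v$ as $x\downarrow1/3$, all positive moments converge. Moment generating functions that converge on an open interval determine the limit law \cite{mrs}. Therefore $k_n^{1/3}u_n$ converges in law to a standard complex Gaussian times $\Pi^{1/3}$, where $\ln\Pi$ is an independent normal variable with mean $-v/2$ and variance $v$. This is the refined similarity law of \cite{k62}.

Both proofs use a monotone coupling, of the type introduced for particle systems in \cite{lig}. Give each direction of the bond $(n,n+1)$ Poisson marks in time, carrying a label $z>0$, with intensity $\lambda^n\,dz$. At a mark the donor gives $e=(\sqrt E-z)_+^2$. This reproduces (\ref{rate}), and both $e$ and $E-e$ increase with $E$. If two chains share the marks, a transfer moves a fraction of their difference from one shell to its neighbour. The coupling therefore preserves order and does not increase the $\ell^1$ distance in the bulk. It also preserves the sign pattern $(+,-)$, meaning a difference that is nonnegative to the left of some front and nonpositive to its right, provided the boundary donors have these signs. Left always means towards large scales.

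With thermostats at $T$ at both ends, independent exponential energies of mean $T$ form a reversible state. We call this the Gibbs process $E^T$. The chain started from rest increases with the elapsed time and with $N$, and stays below $E^1$. This defines $\av\cdot$ and its limit $N\to\infty$, with all moments finite.

Theorem 1 now follows quickly. If $\lambda\le1$, (\ref{flux}) gives $\av{(E^1_n)^{3/2}-E_n^{3/2}}\to0$. Since $E_n\le E_n^1$, this proves (a). For (b), consider the balance of $\av{E_n^{(p-1)/2}}$. The gain from shell $n-1$ is at least $\lambda^{n-1}\av{E_{n-1}^{p/2}}/p$, and the total loss is at most $(\lambda^{n-1}+\lambda^n)\av{E_n^{p/2}}$. Thus $\av{E_n^{p/2}}\ge\Gamma(1+p/2)(p+p\lambda)^{-n}$. By (\ref{flux}), $\av{E_n}\le(c\lambda^{-n})^{2/3}$, and $\Gamma(1+p/2)\ge c^{p/3}$. This proves (b).

The picture behind Theorem 2 is that of a cascade as heat conduction in scale space \cite{lei}. For small $\delta$, turnover times change appreciably only over $1/\delta$ shells, and the chain is close to local equilibrium. Its amplitude obeys a nonlinear diffusion equation with a thermal noise of variance $O(\delta)$. Each group of $1/\delta$ shells adds a variance of this order to the logarithm of the flux, so that $\mu\propto\delta^2$. We must control errors to better than $\delta$ per group, on the rare events that dominate the moments. Lemmas 1--4 do this locally, whatever the past. Lemma 5 transfers the result to the moments, and an identity for the stationary state then gives $\mu$.

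A {\em frame} consists of a shell $n$, an amplitude $a$ and an origin of time. In a frame we number the shells from $n$, and measure energy in units of $a\lambda^{-2n/3}$. The time $s$ is the physical time multiplied by $\delta^2\lambda^{2n/3-1/2}\sqrt a/27$. The dynamics is the same in all frames. Put
\[
\rho_j=\lambda^{-j/3},\qquad X_j=E_j/\rho_j^2,\qquad (g,f)=\delta\sum_j\rho_j^5\,g(\rho_j)f_j\simeq\int gf\,3\rho^4d\rho .
\]
Thus $aX$ is $k^{2/3}|u|^2$. For a smooth radial function $g$ on $\mathbb R^5$ that vanishes near the thermostat, (\ref{rate}) gives
\be
d(g,X)=(\Delta_\delta g,X^{3/2})\,ds+d{\cal M},
\label{weak}
\ee
where ${\cal M}$ is a martingale and
\[
\Delta_\delta g=\frac9{\rho^2\delta^2}\sum_\pm e^{\pm\delta/2}\big[g(\rho e^{\pm\delta/3})-g(\rho)\big]
=\Delta g+O\Big(\delta^2\sum_{i=2}^4\rho^{i-2}|\nabla^ig|\Big).
\]
Here $\Delta=\partial_\rho^2+4\rho^{-1}\partial_\rho$, and $(\Delta_\delta g,1)=0$. Up to relative corrections from replacing differences by derivatives, the predictable quadratic variation of ${\cal M}$ grows at the rate
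\be
\tfrac{54}5\,\delta\,\big(\rho^3(g+\rho g'/3)^2,\;X^{5/2}\big).
\label{qv}
\ee
At finite $N$ we multiply $g$ by a factor linear in $\lambda^j$ that vanishes at the sink and tends to $1$ as $N\to\infty$. This removes the boundary term and changes nothing else in the limit. In local equilibrium, (\ref{weak}) becomes the porous medium equation in five dimensions,
\be
\partial_sX=c\,\Delta X^{3/2}.
\label{pme}
\ee
Its constant solutions are the Kolmogorov states, and the small scales sit at the origin.

We fix a small $\eta>0$ and set
\[
r=p/2,\qquad L=\ln(1/\delta),\qquad \ell=\lceil\delta^{-2/3}\rceil,\qquad \epsilon_*=\delta^{1/3-\eta},\qquad \sigma=\delta^{1/6}.
\]
Constants $C$ and $c'>0$ do not depend on $\delta$ or $n$. We write $U\prec V$ for $|U|\le\delta^{-C\eta}V$, where this $C$ does not depend on $\eta$. A probability is {\em overwhelming} if it exceeds $1-\exp(-\delta^{-\gamma})$ for some $\gamma>0$.

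Given a reference frame, the {\em range} consists of the scales, amplitudes and times within a factor $e^{L^4}$ of it. Auxiliary frames and temperatures may use a factor $e^{CL^4}$. All parameters are taken on grids of relative mesh $\delta^{10}$. There are then at most $\exp(L^C)$ of them, so overwhelming estimates hold simultaneously. In particular we use Freedman's inequality \cite{fre}, after stopping: a martingale with quadratic variation at most $V$ and possible jumps at most $J$ is $\prec V^{1/2}+J$.

For a function $h$ let $\tilde h(T)=\int_0^\infty h(T\xi)e^{-\xi}d\xi$. With overwhelming probability, at all times and shells in the range, the Gibbs processes satisfy $E_i^T\le\delta^{-\eta}T$ and
\be
\sum_{i\in J}\big[h(E^T_i)-\tilde h(T)\big]=O(\ell\epsilon_*),\qquad
\delta\sum_{i\ge j}\lambda^{-\beta(i-j)}\big[(E^T_i/T)^k-\Gamma(1+k)\big]=O(\epsilon_*).
\label{gibbs}
\ee
Here $J$ is any interval of at most $\ell$ shells, $h$ belongs to a finite list of functions of polynomial growth, $\beta>0$ and $k$ are fixed, and the first estimate is read in units where $T\le C$. At one time these are concentration bounds for independent variables. By reversibility, the mean number of entrances into a bad set is at most the duration times the mean of the relevant jump rates on that set. This gives uniformity in time. It also gives $E_i^T\le T(\delta^{-\eta}+d)$ at a distance of $d$ shells to the right of the range, which controls the end of the second sum.

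Let $\theta_j$ be the mean of $E$ over the block $[j,j+\ell)$, and let $\bar X_j=\theta_j/\rho_j^2$. The first lemma says that the profile becomes monotone, whatever the past.

\st{Lemma 1} {\em Let $S_*=e^{CL^4}$. There are Gibbs processes $E^T$, increasing in $T$ and independent of the state at time $-S_*$, with the following property. Conditionally on that state, with overwhelming probability and throughout the range,
\begin{align*}
\theta_j\le T&\ \Longrightarrow\ E_i\le E_i^{T(1+C\epsilon_*)}\quad\text{for all } i\ge j+\ell,\\
\theta_j\ge T&\ \Longrightarrow\ E_i\ge E_i^{T(1-C\epsilon_*)}\quad\text{for all } i<j\text{ in the range}.
\end{align*}
Near the thermostat the same holds without conditioning.}

\pf Near the thermostat, use Gibbs processes on the whole chain. The difference $E-E^T$ has the pattern $(+,-)$. By (\ref{gibbs}), $\theta_j$ tells on which side of the front the block cannot entirely lie, and the claim follows.

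Otherwise choose a shell $j_-$ lying $CL/\delta$ shells to the left of the range. On $j>j_-$, start $E^T$ at time $-S_*$ from $T\xi_j$, with fresh exponentials $\xi_j$. Start a chain $\hat E\le E^T$ from rest, with a sink at $j_-$ and a thermostat at temperature $T$ at $N+1$. Then $E-\hat E$ has the pattern $(+,-)$. It therefore suffices to show that $\hat E\ge E^{T(1-C\epsilon_*)}$ in the range. Note that $\hat E-E^{T'}$ has the pattern $(-,+)$ for $T'<T$.

Suppose that $\hat E\ge E^{T'}$ for $\rho\le1$ and $s\ge-1$, in a frame where $T=1$. Take a smooth $g\ge0$, supported in $\rho\le1$ and equal to $1$ for $\rho\le1/2$, with $\Delta g\ge-Cg$. Put
\[
D=\delta\sum_j\rho_j^3\,g(\rho_j)\,(\hat E_j-E_j^{T'}).
\]
The thermostats at $N+1$ feed $D$ at a rate at least $c'(1-T')$. In the bulk term of (\ref{weak}), split $E^{3/2}$ into $\min(E,K)^{3/2}$ and an increasing remainder. The first part is Lipschitz and contributes at least $-CD-O(\delta)$. For the remainder use $\hat E\le E^1$ and (\ref{gibbs}). If the constant $K$ is large, the remainder takes away at most half of the feeding, plus $C\epsilon_*$. The martingale is $\prec\delta^{1/2}$ over a unit time. Hence $D\ge c'(1-T')-C\epsilon_*$ for $s\ge0$.

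Put $T''=T'+\beta(1-T')$. If $\hat E<E^{T''}$ at a shell with $\rho\le\beta$, then $\hat E\le E^{T''}$ wherever $\rho>\beta$. In that case (\ref{gibbs}) gives $D\le C\beta(1-T')+C\epsilon_*$. For a small constant $\beta$ this is impossible unless $1-T'\le C\epsilon_*$. So $1-T'$ shrinks by the factor $1-\beta$ at the cost of $O(1/\delta)$ shells and one local unit of time. Starting from $T'=0$, we need $O(L)$ such steps. \eop

Lemma 1 and (\ref{gibbs}) have three consequences. First, $\theta$ is decreasing up to a relative error $C\epsilon_*$. Second, if $\theta_j\le T$, then for $j'\ge j+\ell$ in the range,
\be
E_{j'}\prec T,\qquad \delta\sum_{i\ge j'}\lambda^{-\beta(i-j')}E_i^k\le CT^k .
\label{core}
\ee
Third, let $h$ be increasing and $\bar X\le C$. On a block, $E$ lies between two Gibbs processes. So the partial sums of $h(X)-\tilde h(\bar X)$ on the block are at most $C\ell(\epsilon_*+\omega)$, where $\omega$ is the oscillation of $\bar X$ over it and its neighbours. By monotonicity the $\omega$ telescope. Let $I$ be an interval of width $b\in[\ell\delta,1]$ in $\ln\rho$, on and next to which $\bar X$ oscillates by at most $\Omega b$. Summation by parts gives
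\be
\big|(g1_I,\;h(X)-\tilde h(\bar X))\big|\le C\epsilon_*(1+\Omega)\,(1_I,1)\,\sup_I\big(|g|+b\rho|g'|\big).
\label{repl}
\ee
We call {\em basic event} the intersection of these estimates, of the martingale bounds used below, and of the bounds of Lemma 4. Its conditional probability is overwhelming.

We next show that the profile is close to a Kolmogorov one. We need three facts on (\ref{pme}).
\begin{itemize}
\item A nonnegative distributional solution in $L^{3/2}_{\rm loc}$ is locally H\"older continuous \cite{dk}.
\item Bounded solutions have an interior H\"older estimate that depends only on the bound \cite{df}.
\item Continuous solutions obey the comparison principle in cylinders. The solution in a ball with zero initial data and a constant boundary value tends uniformly to that value \cite{vaz}.
\end{itemize}
Call a frame {\em bounded} if $\bar X\le1$ for $1/2\le\rho\le1$ and $|s|\le S$. Call it {\em flat} if $|\bar X-1|\le\epsilon$ there. A {\em step} replaces the shell of the frame by the shell at $\rho=\vartheta$.

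\st{Lemma 2} {\em For every small $\epsilon$ there are $S$ and $\vartheta\le1/2$ such that the following holds on the basic event, for small $\delta$.

(a) A step from a bounded frame leads to a bounded frame of half the amplitude, or to a flat frame of at most four times the amplitude.

(b) In a flat frame, $|\bar X-1|\le3\epsilon$ for $\vartheta/2\le\rho\le1$ and $|s|\le S/2$. A step at any of these times leads to a flat frame.

(c) In the frame of the thermostat with $a=1$, $\bar X\to1$ locally uniformly in $0<\rho<1$, $s\in\mathbb R$, as $\delta\to0$.}

\pf Take a sequence $\delta\to0$ of bounded or flat frames. By (\ref{core}), $X$ and $X^{3/2}$ have uniformly small mass near $\rho=0$. Apply (\ref{weak}) to the first $\lfloor L\rfloor$ members of a countable dense family of test functions. The martingales vanish in the limit, so a subsequence of $X$ converges weakly in $\rho$, uniformly in $s$. Monotonicity makes the convergence of $\bar X$ strong at each time. By (\ref{repl}) the limit solves (\ref{pme}) in the unit ball, origin included. It is therefore continuous. By monotonicity again, $\bar X$ converges locally uniformly in $0<\rho<1$.

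For any constant $b\ge0$, the formula $X^{3/2}=b+(2-\rho^2)(s+S)^{-3}$ defines a supersolution in the unit ball that is infinite at $s=-S$. We compare from above with it, and from below with the solution that starts from zero. For large $S$ and $|s|\le3S/4$, the limit is at most $2$ in the bounded case. It is within $2\epsilon$ of $1$ in the flat case. The H\"older estimate now fixes $\vartheta$, independently of the sequence. In (a) the two alternatives correspond to a limit with $X(0,0)\le1/4$ or $X(0,0)>1/4$. Arguing by contradiction gives (a) and (b).

In (c) the limit exists for all times, and $X\le\rho^{-2}$ because $E\le E^1$. Comparison in balls of radius close to $1$ gives $X\le1$. Let $\phi_1$ be the first Dirichlet eigenfunction of the unit ball, with eigenvalue $\nu_1$. With this test function the thermostat enters (\ref{weak}) as the boundary value $c$ of $X^{3/2}$. Thus
\[
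\frac d{ds}\int(1-X)\phi_1=-c\nu_1\int(1-X^{3/2})\phi_1\le-c\nu_1\int(1-X)\phi_1 .
\]
A nonnegative bounded function on the whole line with this property is zero. \eop

Say that a shell is {\em $\epsilon$-flat} at a given time if it has a frame with that origin in which $|\bar X-1|\le\epsilon$ for $1/2\le\rho\le1$ and $|s|\le1$. From now on the $\epsilon$ of Lemma 2 is a small absolute constant. We linearize by setting
\[
v=X-1,\qquad \kappa=\tfrac32c,\qquad w=X^{3/2}-c-\kappa v .
\]
Note that $\tilde w(T)=O((T-1)^2)$. For $\varphi_t=e^{\kappa t\Delta}\varphi$, (\ref{weak}) gives
\be
(\varphi,v(s_1))=(\varphi_{s_1-s_0},v(s_0))+\int_{s_0}^{s_1}(\Delta\varphi_{s_1-s},w(s))\,ds+{\cal M},
\label{duh}
\ee
up to the error in $\Delta_\delta$.

\st{Lemma 3} {\em On the basic event, consider a flat frame and a large $y$. For $|s|\le1$, the shell at $\rho=e^{-y}$ is $\epsilon(y)$-flat, with $\epsilon(y)=\max(Ce^{-c'\sqrt y},\delta^{1/3-3\eta})$, as long as the range extends $CL^2$ further in $\ln\rho$.}

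\pf By iterating Lemma 2(b), all shells with $\rho\le1$ are $\epsilon$-flat for $|s|\le2$, with $\epsilon$ a small constant. We prove the following for small $\epsilon\ge\delta^{1/3-3\eta}$. If, in a frame of a given shell, all shells with $\epsilon^2\le\rho\le\epsilon^{-2}$ are $\epsilon$-flat for $|s|\le\epsilon^{-2}$, then the given shell is $\epsilon/2$-flat. Since $k$ halvings use up a margin $O(k^2)$ in $\ln\rho$ and $\ln|s|$, this implies the lemma.

Let $l=\ln(1/\epsilon)$. Comparing overlapping frames gives $|\bar X-1|\le C\epsilon l$ for $\epsilon\le\rho\le1/\epsilon$ and $|s|\le1/\epsilon$. Use (\ref{duh}) with $s_0=-\epsilon^{-1/2}$ and $|s_1|\le2$. Take for $\varphi$ a radial bump of unit mass and width $b=\epsilon/l$ around $\rho_0\in[1/4,2]$. With $d=b+\sqrt t$, the heat kernel gives
\[
|\nabla^k\varphi_t|\le Cd^{-1-k}(1+d)^{-4}e^{-|\rho-\rho_0|/d}.
\]
We may cut $\varphi_t$ off at $\rho=1/\epsilon$ with an error $O(\epsilon^2)$. By (\ref{core}), the region $\rho<\epsilon$ also contributes $O(\epsilon^2)$.

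The kernel $\varphi_{s_1-s_0}$ differs from a fixed centred Gaussian by $O(\epsilon^{1/2})$ in $L^1$, because $\varphi$ is radial. So the first term of (\ref{duh}) is independent of $\rho_0$ and $s_1$ up to $O(\epsilon^{3/2}l)$. Next, $\int\|\Delta\varphi_t\|_1dt\le Cl$. By (\ref{repl}) with $\Omega=Cl^2$, the second term is $O(\epsilon^2l^3+\epsilon_*l^3)$. By (\ref{qv}) the martingale is $\prec(\delta/b)^{1/2}$. The error in $\Delta_\delta$ contributes $O(\delta^2/b^2)$.

All these errors are $o(\epsilon)$, so all the bump averages agree up to $o(\epsilon)$. By monotonicity, $\bar X$ lies between two neighbouring bump averages, up to $O(b+\epsilon_*l^2)=o(\epsilon)$. \eop

The precision $\delta^{1/3}$ is not yet enough. Averaging in time improves it, as in the Boltzmann--Gibbs principle \cite{kl}. The proof below combines Stein's equation \cite{ste} for the exponential law with the telescoping argument of \cite{gjs}.

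\st{Lemma 4} {\em Let $g$ be smooth and supported in $[1/2,2]$, with bounded $C^2$ norm. Outside an event of overwhelmingly small probability, if $\bar X-1\prec\delta^{1/3}$ for $1/16\le\rho\le16$ and $0\le s\le\sigma$, then for all $s\le\sigma$,
\be
\int_0^s(g,w)\,ds'\prec\sigma^{1/2}\delta^{2/3},\qquad
\int_0^s\big[X_0^r-\Gamma(1+r)\big]ds'\prec\sigma\,\delta^{1/12}.
\label{bg}
\ee}

\pf Let $E'$ be the chain on $1/8\le\rho\le8$ with closed ends and the same marks. Start it from $E(0)$ plus independent variables uniform on $[0,\epsilon_0]$, where $\epsilon_0=\exp(-\delta^{-\eta})$. The closed chain started from a Gibbs configuration above $E(0)$ is stationary. By the $\ell^1$ contraction, $E'$ exceeds it by at most $1$, so $E'\prec1$.

Consider $\sum_j\omega_j|E_j-E_j'|$. The weight $\omega_j$ equals $1$ on $1/4\le\rho\le4$, and decays exponentially outside over $\delta^{-23/24}$ shells. Since $|E^{3/2}-E'^{3/2}|\prec|E-E'|$, the drift of this sum is $\prec\delta^{-1/12}$ times the sum. There is also a source at the ends, of size $\exp(-c'\delta^{-1/24})$. As $\sigma\delta^{-1/12}=\delta^{1/12}$, the maximal inequality shows that $|E-E'|\le\epsilon_0^{1/4}$ on $1/4\le\rho\le4$ for $s\le\sigma$, with overwhelming probability. We may therefore work with $E'$.

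Put $\Sigma_b=E_b+E_{b+1}$. Suppose that $F_b$ has mean zero when $E_b$ is redrawn uniformly on $(0,\Sigma_b)$ with $\Sigma_b$ fixed, and that $|F_b|\le Y_b\Sigma_b^{1/4}$. The chain $E'$ is reversible for the Gibbs measure $\pi$ at temperature $1$. By (\ref{rate}), its Dirichlet form in physical time is at least $c'\sum_b\pi(\Sigma_b^{1/2}{\rm Var}_bf)$, where ${\rm Var}_b$ refers to the redrawing. For $\pi(f^2)=1$, the Schwarz inequality gives
\[
\pi(F_bf^2)\le2Y_b\,\pi(\Sigma_b^{1/2}{\rm Var}_bf)^{1/2}.
\]
So the generator plus $\beta\sum_bF_b$ is bounded above by $C\beta^2\sum_bY_b^2$. The initial law of $E'$ has density at most $\exp(\delta^{-1-2\eta})$ with respect to $\pi$. The Feynman--Kac bound \cite{kl}, over a physical time $O(\sigma\delta^{-2})$, and Chebyshev's inequality yield
\be
\int_0^s\sum_bF_b\,ds'\prec\Big(\delta\sigma\sum_bY_b^2\Big)^{1/2}.
\label{fk}
\ee

Now let $\tilde h(1)=0$ and $\phi(X)=\int_0^\infty h(X+z)e^{-z}dz$. Then $h=\phi-\phi'$ and $\phi(0)=0$. Let $\bar\theta_j$ be the mean of $\theta$ over $[j,j+\ell)$. We have $E_j-\bar\theta_j=\sum_{k\ge0}\pi_k(E_{j+k}-E_{j+k+1})$, with weights $\pi_k\le1$ that decrease to $0$ in $2\ell$ steps. Given coefficients $\gamma_j$, put $p_j=\gamma_j\rho_j^{-2}\phi'(X_j)$ and $y_b=\sum_k\pi_kp_{b-1-k}$. Then
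\be
\sum_j\gamma_jh(X_j)=\sum_b\Big\{\gamma_b\big[\phi(X_b)-\rho_b^{-2}E_{b+1}\phi'(X_b)\big]+y_b(E_b-E_{b+1})\Big\}+\sum_jp_j(\bar\theta_{j+1}-\rho_j^2).
\label{stein}
\ee
At fixed $\Sigma_b$, the square bracket is minus the derivative of $E_{b+1}\phi(X_b)$ with respect to $E_b$. That product vanishes at both ends of the segment. Also, $y_b$ involves only shells to the left of $b$. So the brace is an admissible $F_b$, after we cut it off on the values of $\Sigma_b$ and $y_b$. These cutoffs are inactive under the bounds that follow.

For $h=w$ take $\gamma_j=\delta\rho_j^5g(\rho_j)$. Here $\phi'(X)=\frac32\int\sqrt{X+z}\,e^{-z}dz-\kappa$ is increasing and has mean zero at temperature $1$. Its partial sums over a block are therefore $\prec\ell\delta^{1/3}$. This gives $Y_b\prec\delta^{2/3}$ and $\sum_b Y_b^2\prec\delta^{1/3}$.

In the last sum of (\ref{stein}), $\bar\theta_{j+1}-\rho_j^2$ is the block mean of $\theta-\rho^2\prec\delta^{1/3}$, plus $\rho_j^2$ times a constant of order $\delta^{1/3}$. Moving the block mean onto $p$ shows that the sum is $\prec\delta^{2/3}$. This proves the first estimate in (\ref{bg}).

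For the second, take $h=X^r-\Gamma(1+r)$, $\gamma_0=1$, and all other $\gamma_j=0$. Then $\sum_b Y_b^2\prec\ell$, and the last sum is $\prec\delta^{1/3}$. \eop

We can now introduce the amplitude that we shall follow along the cascade. Let
\be
K_t=\frac{e^{-\rho^2/4t}}{36\sqrt\pi\,t^{5/2}},\qquad A_t=(K_t,X),\qquad B_t=(K_t,X^{3/2}),\qquad R_t=B_t-cA_t^{3/2}.
\ee
The kernel has unit mass for $3\rho^4d\rho$ and solves $\partial_tK=\Delta K$. We cut it off smoothly at $\rho=L\sqrt t$, which changes these properties by $O(\delta^{10})$. By (\ref{weak}), $A_t$ has drift $\partial_tB_t$, up to the error in $\Delta_\delta$. Write $Q_t$ for the rate of its quadratic variation.

Suppose that, on the basic event, a frame has $\bar X-1\prec\delta^{1/3}$ for $|\ln\rho|\le2L^2$ and $|s|\le e^{2L^2}$. We claim that for $1/4\le t\le4$, $|s|\le e^{L^2}$ and $|s'-s|\le C\sigma$,
\begin{gather}
A_t-1,\ R_t,\ \partial_tB_t,\ \partial_t^2B_t\prec\delta^{1/3},\qquad
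Q_t-\frac{5c\,\delta}{3\pi t}\prec\delta^{4/3},\label{good1}\\
\int_s^{s'}R_t\prec\sigma^{1/2}\delta^{2/3},\qquad \partial_tA_t\prec\delta^{1/2}.\label{good2}
\end{gather}
Moreover, the quadratic variation of $\partial_tA_t$ has rate $\prec\delta$. The possible jumps of $A_t$ and $\partial_tA_t$, and the errors due to $\Delta_\delta$, are $\prec\delta^2$.

All of this except (\ref{good2}) follows from (\ref{qv}), (\ref{core}) and (\ref{repl}). The constant in $Q_t$ is $\frac{54}5\Gamma(7/2)=27c$ times
\[
\int_0^\infty\rho^3K_t^2\Big(1-\frac{\rho^2}{6t}\Big)^23\rho^4d\rho
=\frac{24}{1296\,\pi t}\int_0^\infty z^3\Big(1-\frac z3\Big)^2e^{-z}dz=\frac5{81\pi t}.
\]
For the first bound in (\ref{good2}), note that $R_t-(K_t,w)\prec\delta^{2/3}$. Split $K_t$ into dyadic pieces in $\rho$. Apply Lemma 4 to each piece in its own frame, on consecutive windows of length $\sigma$. A piece at $\rho<1$ has weight $\rho^5$, so the bounds can be summed. The region $\rho<\delta$ is handled by (\ref{core}).

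For the second bound, use (\ref{duh}) with $\varphi=\partial_tK_t$ over a time $\delta^{-1/3}$. The first term is $\prec\delta^{2/3}$, and the martingale is $\prec\delta^{1/2}$. The part of the integral with $1+s_1-s\simeq\tau$ carries a weight $1/\tau$ in the frame at $\rho=\sqrt\tau$. In that frame, freeze the kernel on windows of length $\sigma$, which costs $\sigma\delta^{1/3}=\delta^{1/2}$. The bound just proved then gives $\sigma^{-1/2}\delta^{2/3}\le\delta^{1/2}$. Summing over dyadic $\tau$ proves the claim.

Let ${\cal G}_n$ be the event that shell $n$ has a frame at time $0$ in which all these bounds hold, together with the second bound of (\ref{bg}) on the same intervals. We must show that ${\cal G}_n$ carries the moments. In the frame $(n,1)$ put
\[
W_n=\delta\sum_j\min(\lambda^{-\alpha j},\lambda^{2j})\,E_j,\qquad U_n=\av{W_n^r},\qquad Z_n=\av{A_1^r}.
\]
The thermostat is counted as a shell whose energy is its temperature, and $\alpha>0$ is a small constant fixed below. We always have $A_t\le CW_n$ for $1/4\le t\le4$, and $X_0\le W_n/\delta$. Let $m=\lceil L^3\rceil$, and let $n_0$ be the shell $2m$ steps to the left of $n$.

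\st{Lemma 5} {\em For $\delta n\ge L^5$,
\be
\av{W_n^r;\,{\cal G}_n^c}\le e^{-c'L^3}U_{n_0},\qquad U_n\le CZ_n+e^{-c'L^3}U_{n_0}.
\label{tilt}
\ee}

\pf Work in the frame $(n_0,1)$, and write $W=W_{n_0}$ and $q=2r+2$. We first bound the drift of $W^q$. For a donor $j\ge1$, with weight $\omega_j=\lambda^{-\alpha j}$, the first-order term is at most $-c'q\alpha\,\delta\lambda^j\omega_jE_j^{3/2}W^{q-1}$. Since $\delta\omega_jE_j\le W$, the second-order term is at most $Cq^2\alpha^2\delta\lambda^j\omega_jE_j^{3/2}W^{q-1}$. Their sum is negative if $\alpha$ is small. A donor $j\le0$ acts at a rate $C\delta^{-2}\lambda^j\sqrt{E_j}\le C\delta^{-5/2}\sqrt W$, and moves $W$ by at most $C\delta\lambda^{2j}E_j$. For the thermostat the same holds in every moment. The drift of $W^q$ is thus at most $C\delta^{-3}W^{q+1/2}$.

Let $S'\ge1$, and stop $W$ at the level $\delta^6a/S'^2$. The maximal inequality gives
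\be
P\Big(\sup_{0\le s\le S'/\sqrt a}W(s)\ge\tfrac12\delta^2a\ \Big|\ E(0)\Big)\le C\Big(\frac{S'^2W(0)}{\delta^6a}\Big)^q .
\label{grow}
\ee

Let $a_0$ be the least power of two such that $W(s)\le\delta^2a_0$ for $|s|\le S/\sqrt{a_0}$. The frame $(n_0,a_0)$ is bounded. If $a_0=a$, the condition fails for $a/2$. So (\ref{grow}) and stationarity give $\av{a_0^r}\le\delta^{-C}U_{n_0}$.

Let ${\cal F}$ be the event that the basic event of the frame $(n_0,a_0)$ fails. For each $a$, condition on the state at the time $-S_*$ of the frame $(n_0,a)$. Then
\[
P(a_0=a,\,{\cal F})\le\Big\langle\min\big\{e^{-\delta^{-\gamma}},\,(e^{CL^4}W/a)^q\big\}\Big\rangle .
\]
Multiply by $a^r$ and sum over $a$. This gives $\av{a_0^r;{\cal F}}\le e^{-c'\delta^{-\gamma}}U_{n_0}$. Since $W_n\le e^{CL^3}W_{n_0}\le e^{CL^3}a_0$, the event ${\cal F}$ contributes a negligible amount to (\ref{tilt}).

Off ${\cal F}$, apply Lemma 2 for $2m$ steps. Once a frame is flat, all later ones are flat, and the amplitude changes by a factor $1+O(\epsilon)$ per step. In $W_n$, the scale $k$ steps to the left of $n$ has weight $O(\vartheta^{4k})$. The scales to the right of $n$ are bounded by (\ref{core}).

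If a flat frame occurs within $m$ steps, Lemma 3 and the claim above imply ${\cal G}_n$, and $W_n\le CA_1+e^{-c'm}a_0$, with $A_1$ taken in the frame $(n,1)$. If none occurs, the amplitude has been halved $m$ times, and $W_n\le e^{-c'm}a_0$. Taking moments gives (\ref{tilt}). \eop

We now prove Theorem 2 by induction along the cascade. For $L^4\le\delta n\le2L^5$, use the unconditional form of Lemma 1 with the range $e^{L^6}$. By Lemmas 2(c) and 3, ${\cal G}_n$ has overwhelming probability. The amplitude tends to $1$ at any fixed depth $y_0$. The later changes add up to at most $C\sum_{y\ge y_0}\epsilon(y)$, which is small for large $y_0$. Off the basic event we use $E\le E^1$ and the Schwarz inequality. Hence $Z_n\to1$ and $U_n\le C$, uniformly for these $n$.

Let $\delta n\ge L^5$. Assume that, for the shells up to $n$, the bound $U\le2CZ$ holds before $n$, with the $C$ of (\ref{tilt}) taken large. Assume also that $Z$ changes by at most a factor $2$ over $L^4/\delta$ shells. Then (\ref{tilt}) gives
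\be
U_n\le2CZ_n,\qquad \av{W_n^r;\,{\cal G}_n^c}\le e^{-c'L^3}Z_n .
\label{ind}
\ee
Choose a smooth $H\ge0$ with compact support in $(0,\infty)$ and $\sum_aa^rH(A/a)=A^r$, where $a$ runs over the powers of two. Put
\[
F=\frac{2H'}{3c\sqrt A},\qquad \Psi'=F,\qquad \hat R_t=R_t\,1\{|R_t|\le A_t^{3/2}\}.
\]

Fix $a$, and work in the frame $(n,a)$ with $1/2\le t\le1$. Let ${\cal E}$ be the event that $A_1(0)$ lies in a fixed compact interval of $(0,\infty)$ whose interior contains the support of $H$. Call a time {\em exceptional} if, in the units of this frame, $W_n\ge e^{L^2}$, or $W_n\ge c'$ and ${\cal G}_n$ fails at that time. By (\ref{ind}), the probabilities that a given time is exceptional, multiplied by $a^r$ and summed over $a$, are at most $e^{-c'L^2}Z_n$. They may be neglected even when multiplied by a power of $1/\delta$.

At a time that is not exceptional and has $A_t\ge c'$, the amplitude is nearly constant over a window of length $\sigma$ on either side. Therefore, off ${\cal E}$, we may neglect $\Psi(A_t(\sigma))-\Psi(A_t(0))$, and also every bounded function of the state at a time $s\le\sigma$ that vanishes for $A_t$ outside the support of $H$. On ${\cal E}$ we may assume (\ref{good1}) and (\ref{good2}) for $0\le s\le\sigma$, rescaled by the actual amplitude. We stop all martingales when one of the bounds fails. They then have mean zero on ${\cal E}$, which is determined at time $0$.

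By stationarity, $\Psi(A_t(\sigma))-\Psi(A_t(0))$ has mean zero. The It\^o formula shows that the time average over $[0,\sigma]$ of
\be
F(A_t)\,\partial_tB_t+\tfrac12F'(A_t)\,Q_t
\label{ito}
\ee
has mean $\prec\delta^2P({\cal E})$ on ${\cal E}$. Since $B=cA^{3/2}+R$, and by (\ref{good1}),
\[
F\partial_tB=\partial_t[H+FR]-F'R\,\partial_tA,\qquad
\tfrac12F'Q-\frac{5\delta}{9\pi t}\Big(A^2H''-\frac12AH'\Big)\prec\delta^{4/3}.
\]

It remains to bound the term $F'R\,\partial_tA$. Put $\Theta=F'(A_t)\partial_tA_t$ and $I(s)=\int_0^sR_t$, so that
\[
\int_0^\sigma\Theta R_t\,ds=\Theta(\sigma)I(\sigma)-\int_0^\sigma I\,d\Theta .
\]
We have $\Theta\prec\delta^{1/2}$ and $I\prec\sigma^{1/2}\delta^{2/3}$. The drift of $\Theta$ is $\prec\delta^{1/3}$, and its martingale part contributes mean zero. After division by $\sigma$, the mean is
\[
\prec\big(\sigma^{-1/2}\delta^{7/6}+\sigma^{1/2}\delta\big)P({\cal E})=2\delta^{13/12}P({\cal E}).
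\]
This is smaller than the term of order $\delta$ in (\ref{ito}). We fix $\eta$ so that $\prec\delta^{13/12}$ implies $O(\delta^{14/13})$.

Now integrate over $t$ from $\lambda^{-2(n'-n)/3}\in[1/2,1]$ to $1$. Multiply by $a^r$ and sum over $a$, using $\sum_aa^rP({\cal E})\le CZ_n$. For $H=A^r$ we have $A^2H''-AH'/2=r(r-3/2)A^r$. In the frame $(n,1)$ define
\[
\hat Z_n=\Big\langle A_1^r+\frac{2r}{3c}A_1^{r-3/2}\hat R_1\Big\rangle .
\]
By (\ref{good1}) and (\ref{ind}), $Z_{n'}$, $\hat Z_{n'}$ and $\hat Z_n$ all equal $Z_n[1+O(\delta^{1/4})]$. We obtain
\be
\ln\frac{\hat Z_{n'}}{\hat Z_n}=\frac{10}{27\pi}\,r\Big(r-\frac32\Big)\delta^2(n'-n)+O(\delta^{14/13}).
\label{step}
\ee
This renews the hypothesis on the variation of $Z$, and closes the induction. Summing (\ref{step}) over $O(\delta n)$ intervals gives
\[
\ln Z_n=\frac5{54\pi}\,p(p-3)\,\delta^2n\;+\;O(\delta^{2+1/13}n)+o(1).
\]

Finally we pass to a single shell. Write $1=\sum_a\chi(A_1/a)$ with $\chi(A)=H(A)/A^r$. In the frame $(n,a)$, average $\chi(A_1)X_0^r$ over a time $\sigma$ and use the second bound of (\ref{bg}). Exceptional times are negligible by (\ref{ind}), since $X_0\le W_n/\delta$. Summing over $a$ gives
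\[
k_n^{p/3}\av{|u_n|^p}=\Gamma(1+r)\,Z_n\,[1+o(1)].
\]
Because $\mu\ln k_n=5\delta^2n/3\pi$, this is (\ref{main}). \eop

Let us compare with the deterministic model of \cite{bbs}. The flatness given by (\ref{main}) is $G_4\simeq2k_n^{4\mu/9}$. For $\Lambda=2$, $x=0.42$ and $n=15$, this leading term is only $3\%$ above the Gaussian value. A quadratic onset at $1/3$ could therefore look like a transition above $0.4$ in a simulation of moderate size. This comparison is an extrapolation, and our theorems concern the stochastic transfers (\ref{rate}), not the Sabra triads. The value of $\mu$ comes from the ratio of noise to conductivity in (\ref{weak}), which equilibrium fixes. We conjecture that it also holds for the deterministic model, provided that this model conducts energy diffusively at $x=1/3$.

In summary, for a nonlinear shell model with dynamical exponent $x$ we have proved that: (i) the statistics is Gaussian when the turnover times do not decrease along the cascade, and anomalous when they do, so that the threshold is exactly $x=1/3$; (ii) the anomaly sets in continuously, as $(x-1/3)^2$; (iii) to leading order, the exponents of all positive orders are those of Kolmogorov and Obukhov, with the coefficient (\ref{main}), uniformly in the number of shells; (iv) in the critical limit the velocity is a Gaussian variable times an independent lognormal amplitude.

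\end{document}
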